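# The critical line for singular elliptic equations with critical Hardy potential on arbitrary cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liskevich, Lyakhova and Moroz determined when $-\nabla\cdot(|x|^A\nabla u)-B|x|^{A-2}u=C|x|^{A-\sigma}u^p$ has a positive supersolution in a cone-like domain, except in one case: $B$ is the Hardy constant, $(p,\sigma)$ lies on the critical line, and $p<-1$. We settle this case for every cross-section $\Omega$, with no regularity assumption. A positive supersolution exists if and only if $\sum_m\lambda_m^{(p+1)/(p-1)}(\int_\Omega\phi_m)^2<\infty$, where $(\lambda_m,\phi_m)$ are the Dirichlet eigenpairs of $\Omega$. For proper Lipschitz cross-sections this means $-3<p<-1$. For rough cross-sections in dimension $N\ge3$, every threshold occurs, with either behaviour at the endpoint. We also give an exact criterion for logarithmic perturbations of the critical weight, for all $p<0$.

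## 1. Known and new results

Let $N\ge2$, let $\Omega\subseteq S^{N-1}$ be a nonempty connected open set, and put $\mathcal C_\Omega^\rho=\{r\omega:r>\rho,\ \omega\in\Omega\}$. For $A,B,p,\sigma\in\mathbb R$ and $C,\rho>0$, consider
$$-\nabla\cdot(|x|^A\nabla u)-B|x|^{A-2}u=C|x|^{A-\sigma}u^p\quad\text{in }\mathcal C_\Omega^\rho. \tag{1}$$
As in [8], a positive supersolution is a positive $u\in H^1_{\rm loc}$ satisfying (1) with "$\ge$" when tested against nonnegative, bounded, compactly supported $H^1$ functions. No boundary condition is imposed.

Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta_\omega$ on $\Omega$. Let $\phi_m$ be corresponding orthonormal eigenfunctions, with $\phi:=\phi_1>0$. Put
$$B_*=\tfrac14(N+A-2)^2+\lambda_1 .$$
For $B>B_*$ there are no positive supersolutions [8]. For $B\le B_*$, let $\gamma^\pm$ be the roots of $\gamma(\gamma+N+A-2)=\lambda_1-B$, and set
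$$\Lambda(p)=2+\min\{\gamma^-(p-1),\ \gamma^+(p-1)\}.$$
We exclude throughout the linear case $(p,\sigma)=(1,2)$, which is settled in [8]. Let $\mathcal N$ be the set of $(p,\sigma)$ for which (1) has no positive supersolution for any $\rho$.

### The best previous result

**Theorem** (Liskevich–Lyakhova–Moroz [8, Theorem 1.2]). *If $B<B_*$, then $\mathcal N=\{\sigma\le\Lambda(p)\}$. If $B=B_*$, then*
$$\{\sigma<\Lambda(p)\}\cup\{\sigma=\Lambda(p),\ p\ge-1\}\subseteq\mathcal N\subseteq\{\sigma\le\Lambda(p)\},$$
*and the first inclusion is an equality when $\Omega=S^{N-1}$.*

The sublinear case with $A=B=0$ is due to Kondratiev, Liskevich, Moroz and Sobol [6]. For proper $\Omega$, the half-line $\sigma=\Lambda(p)$, $p<-1$, with $B=B_*$, is stated as an open problem in [8]. Later work on cones treats general nonlinearities without the critical potential [2], distributional supersolutions for $p>1$ [4], and convolution nonlinearities [5]. To my knowledge the problem has remained open, even for half-spaces and planar sectors.

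### New results

For $p<-1$ put
$$\theta=\theta(p)=\frac{p+1}{p-1}\in(0,1).$$
This is a decreasing function of $p$, and $\theta(-3)=1/2$.

**Theorem 1.** *Let $\Omega\subseteq S^{N-1}$ be any domain, and let $B=B_*$, $p<-1$, $\sigma=\Lambda(p)$ and $C,\rho>0$. The following are equivalent.*

* (a) *Equation (1) has a positive supersolution.*
* (b) *Equation (1) has a smooth positive solution.*
* (c) *There is $f\in H_0^1(\Omega)$, positive a.e., with $\int_\Omega f^{p+1}<\infty$.*
* (d) *$\displaystyle S_\Omega(\theta):=\sum_{m\ge1}\lambda_m^{\theta}\Big(\int_\Omega\phi_m\Big)^2<\infty$.*

*Consequently, for $B=B_*$ and every $\Omega$,*
$$\mathcal N=\{\sigma<\Lambda(p)\}\cup\{\sigma=\Lambda(p),\ p\ge-1\}\cup\{\sigma=\Lambda(p),\ p<-1,\ S_\Omega(\theta(p))=\infty\}.$$

This completes the classification in [8]. In all other cases the answer depends on $\Omega$ only through $\lambda_1$. Here it depends on the fine structure of the boundary. Let $\mathcal P(\Omega)$ be the set of $p<-1$ for which (a)–(d) hold.

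**Theorem 2.** *Suppose $K=S^{N-1}\setminus\Omega$ is nonempty. Put $n=N-1$ and $d=\operatorname{dist}(\cdot,K)$.*

* (i) *If $\Omega$ is Lipschitz, or if $N=2$, then $\mathcal P(\Omega)=(-3,-1)$.*
* (ii) *If $\int_\Omega d^{-2\theta}<\infty$, then $p\in\mathcal P(\Omega)$. The converse holds if $\Omega$ supports Hardy's inequality $\|f/d\|_2\le c\|f\|_{H^1}$ for $f\in H_0^1(\Omega)$.*
* (iii) *If $|K|>0$, then $\mathcal P(\Omega)\subseteq(-3,-1)$. If $|K|=0$, $2\theta\le n$ and the Hausdorff measure $\mathcal H^{n-2\theta}(K)$ is positive, then $p\notin\mathcal P(\Omega)$.*
* (iv) *For each $N\ge3$, the sets that occur as $\mathcal P(\Omega)$ are exactly $\emptyset$, $(-\infty,-1)$, and all intervals $(p_0,-1)$ and $[p_0,-1)$ with $p_0<-1$.*

We deduce Theorem 1 from a more general result for the equation
$$-\nabla\cdot(|x|^A\nabla u)-B_*|x|^{A-2}u=C|x|^{A-\Lambda(p)}(\log|x|)^{-\tau}u^p\quad\text{in }\mathcal C_\Omega^\rho. \tag{2}$$
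Here $\rho>1$, and any $\rho>0$ is allowed when $\tau=0$.

**Theorem 3.** *Let $\Omega$ be any domain, $p<0$ and $\tau\in\mathbb R$. Equation (2) has a positive supersolution if and only if*
$$\beta:=\tau-p-1>0\quad\text{and}\quad\int_\Omega\phi^\tau f^{-\beta}<\infty\ \text{ for some a.e. positive }f\in H_0^1(\Omega). \tag{3}$$
*In that case it has a smooth positive solution. If $\Omega\ne S^{N-1}$ has $C^2$ boundary, then (3) is equivalent to $\tau>|p+2|-1$.*

**Related ideas.** The number $3$ is the Lazer–McKenna threshold [7] for finite energy of the solution of the Dirichlet problem $-\Delta w=w^{-q}$ in a smooth bounded domain. Condition (c) is the finite-energy criterion of Sun and Zhang [12] for that problem. Theorem 1 shows that the same condition governs (1), although (1) carries no boundary condition and no global energy assumption.

Our dyadic estimates are in the spirit of Wiener criteria for minimal thinness (see [11] for smooth cones). We also use Maz'ya's truncation method [10] and Peetre's $K$-functional. The equivalences in Theorems 1 and 3 are proved directly, without using results from these works.

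## 2. Preliminaries

We write $q=-p>0$, so that $\beta=\tau+q-1$. From now on $\nabla$ is the gradient on the sphere, and $\|f\|_{H^1}^2=\|\nabla f\|_2^2+\|f\|_2^2$. Constants implied by $\lesssim$ and $\asymp$ do not depend on the running variables and indices.

For $B=B_*$ we have $\gamma^\pm=\gamma:=(2-N-A)/2$. Substitute
$$u=r^\gamma v(t,\omega),\qquad t=1+\log(r/\rho).$$
The left side of (2) becomes $r^{A-2+\gamma}\mathcal Lv$, where
$$\mathcal L=-\partial_t^2-\Delta_\omega-\lambda_1 .$$
Since $\Lambda(p)=2+\gamma(p-1)$, equation (2) becomes
$$\mathcal Lv=k(t)v^{-q}\quad\text{in }(1,\infty)\times\Omega,\qquad k(t)=C(t-1+\log\rho)^{-\tau}\asymp t^{-\tau}. \tag{4}$$
When $\tau=0$ this means $k=C$. The substitution preserves weak supersolutions.

We put $Z=(0,\infty)\times\Omega$ and $h(t,\omega)=t\phi(\omega)$. Then $h>0$ and $\mathcal Lh=0$ in $Z$.

Let $Q(f)=\int_\Omega(|\nabla f|^2-\lambda_1f^2)$. This form is nonnegative on $H_0^1(\Omega)$, and its bilinear form satisfies $Q(f,\phi)=0$.

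**Lemma 4.**

1. *For $f\in H_0^1(\Omega)$, $Q(f)=\int_\Omega\phi^2|\nabla(f/\phi)|^2$.*
2. *There are Lipschitz functions $0\le\xi_l\le1$, compactly supported in $\Omega$, with $\xi_l\to1$ a.e. and $\int\phi^2|\nabla\xi_l|^2\to0$.*
3. *If $Y\in H^1_{\rm loc}(\Omega)\cap L^\infty(\Omega)$ and $\int\phi^2|\nabla Y|^2<\infty$, then $\phi Y\in H_0^1(\Omega)$. If also $\int_{\{Y\ne0\}}\phi^2\le1-\delta$ with $\delta>0$, then $\|\phi Y\|_{H^1}^2\le c_\delta\int\phi^2|\nabla Y|^2$.*
4. *If $0\le g_j\in H_0^1(\Omega)$ and $\sum_j\|g_j\|_{H^1}^2<\infty$, then $\sup_jg_j\in H_0^1(\Omega)$.*

*Proof.* Part 1 is the usual ground state identity. It follows by integration by parts for $f\in C_c^\infty(\Omega)$, and then by density.

For part 2, take $\varphi_l\in C_c^\infty(\Omega)$ converging to $\phi$ in $H^1$ and a.e. Set $\xi_l=\min\{|\varphi_l|/\phi,1\}$. Then $\int\phi^2|\nabla\xi_l|^2\le Q(\varphi_l)\to0$.

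For part 3, the functions $\phi Y\xi_l$ are bounded in $H_0^1$ by parts 1 and 2, and they converge in $L^2$ to $g=\phi Y$. Hence $g\in H_0^1$. Under the extra assumption, Cauchy–Schwarz gives $(\int g\phi)^2\le(1-\delta)\|g\|_2^2$. Therefore $Q(g)\ge(\lambda_2-\lambda_1)\delta\|g\|_2^2$. Now use $\|g\|_{H^1}^2=Q(g)+(1+\lambda_1)\|g\|_2^2$.

Part 4 follows from $\|\max_{j\le J}g_j\|_{H^1}^2\le\sum_{j\le J}\|g_j\|_{H^1}^2$ and weak compactness. ∎

## 3. Necessity of condition (3)

Suppose (4) has a positive supersolution. Translating it by $1$ in $t$, we obtain a positive $v\in H^1_{\rm loc}(Z)$ with
$$\mathcal Lv\ge\tilde k\,v^{-q}\quad\text{in }Z,\qquad\tilde k(t)=k(t+1).$$
We have no control of $v$ near the lateral boundary, so we work with a bounded function of $v/h$. Set
$$W=\frac vh,\qquad X=\frac W{1+W}\in(0,1),\qquad a(t)=t\int_\Omega X(t,\cdot)\,\phi^2,$$
$$e(t)=\int_\Omega\Big(t\phi^2|\nabla X|^2+\tilde k(t)\,t^{-q}\phi^{1-q}\frac{W^{-q}}{(1+W)^2}\Big)d\omega .$$

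**Step 1: $-a''\ge e$ in the sense of distributions.** Write $D=(\partial_t,\nabla)$. Let $\psi\ge0$ be a bounded, compactly supported $H^1$ function. Testing with $h\psi$ and using $\mathcal Lh=0$ gives
$$\int_Zh^2\,DW\cdot D\psi\ge\int_Z\tilde k\,h^{1-q}W^{-q}\psi .$$
Take $\psi=t^{-1}\eta(t)\,\xi_l(\omega)^2(1+W)^{-2}$, where $0\le\eta\in C_c^\infty(0,\infty)$. Since $DX=(1+W)^{-2}DW$, the left side equals
$$\int_Z\phi^2\xi_l^2X_t\,(t\eta'-\eta)+2\int_Zt\eta\phi^2\xi_l\nabla X\cdot\nabla\xi_l-2\int_Zt\eta\phi^2\xi_l^2\frac{|DW|^2}{(1+W)^3}.$$
Integration by parts in $t$ turns the first term into $-\int_Zt\eta''X\phi^2\xi_l^2$. For the other two terms we use
$$2\xi_l\nabla X\cdot\nabla\xi_l\le\xi_l^2|\nabla X|^2+|\nabla\xi_l|^2,\qquad\frac{|DW|^2}{(1+W)^3}\ge|\nabla X|^2 .$$
This yields
$$\int_Z\eta\xi_l^2\Big(t\phi^2|\nabla X|^2+\tilde k\,t^{-q}\phi^{1-q}\frac{W^{-q}}{(1+W)^2}\Big)\le-\int_Zt\eta''X\phi^2\xi_l^2+\int_Zt\eta\phi^2|\nabla\xi_l|^2 .$$
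Let $l\to\infty$. Fatou's lemma, dominated convergence and Lemma 4(2) give $\int\eta e\le-\int\eta''a$.

It follows that $a$ agrees a.e. with a nonnegative concave function on $(0,\infty)$, which we also call $a$. Such a function is nondecreasing, and $a(t)/t$ is nonincreasing. Moreover $a(t)<t$ for a.e. $t$. Hence
$$\int_1^\infty e\,dt\le a'(1+)<\infty,\qquad\int_\Omega X(t,\cdot)\,\phi^2\le a(1)<1\quad\text{for a.e. }t>1. \tag{5}$$

**Step 2: dyadic slices.** Fix $a(1)<b_1<b_2<1$, and put $Y=(X-b_1)_+/(b_2-b_1)$. By (5), for a.e. $t>1$,
$$\int_{\{Y(t,\cdot)\ne0\}}\phi^2\le a(1)/b_1<1 .$$
So Lemma 4(3) applies to $Y(t,\cdot)$ for a.e. $t>1$, with a constant independent of $t$.

On $\{Y<1\}$ we have $W<b_2/(1-b_2)$, so $W^{-q}(1+W)^{-2}$ is bounded below there by a positive constant. Also $\tilde k(t)t^{-q}\asymp t^{-\beta-1}$ for $t>1$. Therefore, for a.e. $t>1$, we have $\phi Y(t,\cdot)\in H_0^1(\Omega)$ and
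$$t\,\|\phi Y(t,\cdot)\|_{H^1}^2+t^{-\beta-1}\int_{\{Y(t,\cdot)<1\}}\phi^{1-q}\lesssim e(t).$$
For each $j\ge0$, choose such a time $t_j\in(2^j,2^{j+1})$ with $2^je(t_j)\le2\int_{2^j}^{2^{j+1}}e$. Put $g_j=\phi Y(t_j,\cdot)$. Then (5) gives
$$\sum_{j\ge0}4^j\|g_j\|_{H^1}^2<\infty,\qquad\sum_{j\ge0}2^{-j\beta}\int_{\{g_j<\phi\}}\phi^{1-q}<\infty. \tag{6}$$

**Step 3: construction of $f$.** By Lemma 4(4),
$$f=\max\{\phi,\ \sup_j2^jg_j\}\in H_0^1(\Omega).$$
The function $F=f/\phi$ satisfies $1\le F<\infty$ a.e. If $2^j>F(\omega)$, then $g_j(\omega)<\phi(\omega)$. So (6) implies
$$\int_\Omega\phi^{1-q}\sum_{j:\,2^j>F}2^{-j\beta}\,d\omega<\infty .$$
If $\beta\le0$, the inner sum is infinite a.e. Hence $\beta>0$. The first term of the inner sum is then at least $(2F)^{-\beta}$, and we conclude that
$$\int_\Omega\phi^\tau f^{-\beta}=\int_\Omega\phi^{1-q}F^{-\beta}<\infty .$$
This proves (3). ∎

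## 4. Sufficiency of condition (3)

Assume (3), and extend $k$ by zero to $0<t\le1$. We construct a solution of $\mathcal Lv=kv^{-q}$ in $Z$ with $v\ge h$.

**Step 0: we may assume $\beta<2q$.** The construction uses only the bounds $0\le k\lesssim t^{-\tau}$ for $t>1$. So we may decrease $\tau$, provided (3) holds for the new value. Suppose $\beta\ge2q$, that is, $\tau\ge q+1$.

If $q\le1$, replace $\tau$ by $1$. Then $\beta=q$, and (3) holds with $f=\phi$.

If $q>1$, replace $\tau$ by $q$. Then $\beta=2q-1$. Take $f=\phi^s$ with $s=q/(2q-1)\in(\frac12,1)$, so that $\phi^\tau f^{-\beta}=1$. To see that $f\in H_0^1$, test the equation for $\phi$ with $(\phi+\varepsilon)^{2s-1}-\varepsilon^{2s-1}$. This gives
$$(2s-1)\int_\Omega(\phi+\varepsilon)^{2s-2}|\nabla\phi|^2\le\lambda_1\int_\Omega\phi^{2s}.$$
Hence $(\phi+\varepsilon)^s-\varepsilon^s$ stays bounded in $H_0^1$ as $\varepsilon\to0$.

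We can therefore fix $\kappa$ with
$$\beta/q<\kappa<2. \tag{7}$$

**Step 1: the energy space.** Let $\mathcal V$ consist of the functions $w$ on $Z$ that lie in $L^2(0,R;H_0^1(\Omega))\cap H^1(0,R;L^2(\Omega))$ for every $R$, vanish at $t=0$, and satisfy
$$\mathcal E(w):=\int_0^\infty\big(\|w_t\|_2^2+Q(w(t))\big)\,dt<\infty .$$
Since $\|w(t)\|_2^2\le t\,\mathcal E(w)$, the energy controls the $H^1((0,R)\times\Omega)$ norm for each $R$. So $\mathcal V$ is a Hilbert space with inner product $\mathcal E(\cdot,\cdot)$, and it contains $C_c^\infty(Z)$.

If $w\in\mathcal V$, then $w_\pm\in\mathcal V$ and $\mathcal E(w,w_\pm)=\pm\mathcal E(w_\pm)$. In particular, if $\mathcal E(w,\psi)\ge0$ for all $0\le\psi\in\mathcal V$, then $w\ge0$.

For $s>0$ put $\zeta_s=\min\{t/s,1\}\,\phi\in\mathcal V$. Then $0\le\zeta_s\le\phi$. Since $Q(\cdot,\phi)=0$,
$$\mathcal E(w,\zeta_s)=\frac1s\int_\Omega w(s,\cdot)\,\phi\qquad(w\in\mathcal V). \tag{8}$$

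**Step 2: a barrier.** Replace $f$ by $\max\{f,\phi\}$, and put $F=f/\phi\ge1$. Condition (3) says that $\int\phi^{1-q}F^{-\beta}<\infty$. For $j\ge0$ let
$$g_j=\phi\min\{(2^{1-j}F-1)_+,1\}\in H_0^1(\Omega).$$
Then $g_j=\phi$ on $\{F\ge2^j\}$, and
$$Q(g_j)=4^{1-j}\int_{\{2^{j-1}<F<2^j\}}\phi^2|\nabla F|^2,\qquad\|g_j\|_2^2\le\int_{\{F>2^{j-1}\}}\phi^2 .$$
Summing and using Lemma 4(1), we get
$$\sum_{j\ge0}4^j\|g_j\|_{H^1}^2\lesssim Q(f)+\|f\|_2^2<\infty. \tag{9}$$

For $0\le i\le j$, let $P_{ij}$ minimize $\mathcal E$ on the closed convex set
$$\big\{w\in\mathcal V:\ w\ge\phi\ \text{ a.e. on }(2^i,2^{i+1})\times\{F\ge2^j\}\big\}.$$
Fix $\eta\in C_c^\infty(0,\infty)$ with $\eta=1$ on $[1,2]$. The function $\eta(2^{-i}t)g_j$ belongs to this set, so
$$\mathcal E(P_{ij})\lesssim2^{-i}\|g_j\|_2^2+2^iQ(g_j)\lesssim2^i\|g_j\|_{H^1}^2 .$$
The set also contains $P_{ij}+\psi$ for every $0\le\psi\in\mathcal V$, and it contains $2P_{ij}-\zeta_s$. The variational inequality for the minimizer therefore gives
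$$\mathcal E(P_{ij},\psi)\ge0,\qquad\mathcal E(P_{ij},\zeta_s)\le\mathcal E(P_{ij}).$$
In particular $P_{ij}\ge0$. Define
$$U_J=\sum_{0\le i\le j\le J}2^{i+\kappa(j-i)}P_{ij},\qquad U=\lim_{J\to\infty}U_J .$$
Since $\kappa<2$, we have $\sum_{i\le j}2^{2i+\kappa(j-i)}\lesssim4^j$. By (9), there is $M<\infty$, independent of $J$ and $s$, such that
$$\mathcal E(U_J,\psi)\ge0\quad(0\le\psi\in\mathcal V),\qquad\mathcal E(U_J,\zeta_s)\le M. \tag{10}$$

For a.e. $\omega$ with $2^j\le F(\omega)<2^{j+1}$, and each $0\le i\le j$, we have $U\ge2^{i+\kappa(j-i)}\phi$ for a.e. $t\in(2^i,2^{i+1})$. For $t>2^{j+1}$ we use $h+U\ge t\phi$. Since $0<\beta<\kappa q$,
$$\int_1^\infty t^{-\tau}(h+U)^{-q}\phi\,dt\lesssim\phi^{1-q}\Big(\sum_{i=0}^j2^{-i\beta-\kappa q(j-i)}+2^{-j\beta}\Big)\lesssim\phi^{1-q}F^{-\beta}.$$
Consequently
$$I:=\int_Zk\,(h+U)^{-q}\phi<\infty. \tag{11}$$

**Step 3: the solution.** Take an increasing exhaustion of $Z$ by compact sets $Z_l$, and put $k_l=k\mathbf 1_{Z_l}$. The function $k_l(h+y_+)^{-q}$ is bounded, supported in $Z_l$, and nonincreasing in $y\in\mathbb R$. Hence the functional
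$$w\mapsto\frac12\mathcal E(w)-\int_Zk_l\int_0^w(h+y_+)^{-q}\,dy$$
is convex, continuous and coercive on $\mathcal V$. Let $w_l$ be its minimizer. The Euler–Lagrange equation and Step 1 give $w_l\ge0$ and
$$\mathcal E(w_l,\psi)=\int_Zk_l(h+w_l)^{-q}\psi\qquad(\psi\in\mathcal V). \tag{12}$$
Testing the difference of two consecutive equations with $(w_l-w_{l+1})_+$ shows that $w_l\le w_{l+1}$.

Fix $l$ and $J$. Let $z\in\mathcal V$ solve $\mathcal E(z,\psi)=\int_Zk_l(h+U_J)^{-q}\psi$ for all $\psi\in\mathcal V$. Then $z\ge0$. For $\psi=(w_l-U_J-z)_+$, (10) and (12) give
$$\mathcal E(\psi)=\mathcal E(w_l-U_J-z,\psi)\le\int_Zk_l\big[(h+w_l)^{-q}-(h+U_J)^{-q}\big]\psi\le0,$$
because $w_l>U_J$ wherever $\psi>0$. So $w_l\le U_J+z$. By (8) and (10),
$$\frac1s\int_\Omega w_l(s,\cdot)\,\phi\le M+\int_Zk_l(h+U_J)^{-q}\phi .$$
Let $J\to\infty$, using dominated convergence on $Z_l$. By (11),
$$\int_\Omega w_l(s,\cdot)\,\phi\le(M+I)s\qquad\text{for all }l\text{ and }s>0 .$$

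Thus $w_l$ increases to some $w\in L^1_{\rm loc}(Z)$. The functions $k_l(h+w_l)^{-q}$ are dominated by $kh^{-q}\in L^\infty_{\rm loc}(Z)$. Passing to the limit in (12), we find that $v=h+w$ solves $\mathcal Lv=kv^{-q}$ in distributions, with locally bounded right side.

Interior elliptic regularity gives $v\in W^{2,m}_{\rm loc}(Z)$ for all finite $m$. Since $v\ge h>0$ and $k$ is smooth for $t>1$, bootstrapping shows that $v$ is smooth there. So $v$ is a smooth positive solution of (4). ∎

**The $C^2$ case of Theorem 3.** Here $\phi\asymp d$, by boundary regularity and Hopf's lemma, and the classical Hardy inequality holds. Let $\beta>0$.

If $\tau>\beta/2-1$, then (3) holds with $f=d^s$ for $s$ slightly larger than $1/2$.

If $\tau\le\beta/2-1$ and (3) held, Hölder's and Hardy's inequalities would give
$$\int_\Omega d^{-1}\le\Big(\int_\Omega\frac{f^2}{d^2}\Big)^{\frac\beta{\beta+2}}\Big(\int_\Omega d^{\beta/2-1}f^{-\beta}\Big)^{\frac2{\beta+2}}<\infty,$$
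which is false.

So (3) is equivalent to $\tau>\max\{p+1,-p-3\}=|p+2|-1$. This completes the proof of Theorem 3. ∎

## 5. Proof of Theorem 1

Theorem 3 with $\tau=0$ shows that (a), (b) and (c) are equivalent. Now $\beta=-p-1>0$ and $\theta=\beta/(\beta+2)$. It remains to prove that (c) is equivalent to (d).

Put $c_m=\int_\Omega\phi_m$ and $\mu_m=1+\lambda_m$. Then $\sum c_m^2=|\Omega|$. Minimizing separately in each Fourier coefficient gives
$$\Phi(\varepsilon):=\min_{g\in H_0^1(\Omega)}\big(\|1-g\|_{L^2(\Omega)}^2+\varepsilon\|g\|_{H^1}^2\big)=\sum_mc_m^2\frac{\varepsilon\mu_m}{1+\varepsilon\mu_m}.$$
Let $\varepsilon_j=2^{-(\beta+2)j}$ for $j\ge0$. Splitting the sum at $\varepsilon_j\mu=1$, we see that
$$\sum_{j\ge0}\varepsilon_j^{-\theta}\frac{\varepsilon_j\mu}{1+\varepsilon_j\mu}\asymp\mu^\theta\qquad\text{uniformly for }\mu\ge1 .$$
Hence
$$S_\Omega(\theta)<\infty\iff\sum_{j\ge0}\varepsilon_j^{-\theta}\Phi(\varepsilon_j)<\infty. \tag{13}$$
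In other words, (d) holds if and only if there are $g_j\in H_0^1(\Omega)$ with
$$\sum_{j\ge0}\big(2^{\beta j}\|1-g_j\|_2^2+4^{-j}\|g_j\|_{H^1}^2\big)<\infty. \tag{14}$$

Suppose (c) holds. Take $g_j=\min\{(2^{j+1}f-1)_+,1\}$. Then
$$\sum_j2^{\beta j}\|1-g_j\|_2^2\le\sum_j2^{\beta j}|\{f<2^{-j}\}|\lesssim\int_\Omega f^{-\beta},$$
$$\sum_j4^{-j}\|g_j\|_{H^1}^2\le4\|\nabla f\|_2^2+\tfrac43|\Omega| .$$
So (14) holds.

Conversely, suppose (14) holds. By Lemma 4(4), $f=\sup_j2^{-j}|g_j|$ belongs to $H_0^1(\Omega)$. On $\{f<2^{-j-1}\}$ we have $|g_j|<1/2$, so this set has measure at most $4\|1-g_j\|_2^2$. Therefore $\sum_j2^{\beta j}|\{f<2^{-j-1}\}|<\infty$. It follows that $f>0$ a.e. and $\int f^{-\beta}<\infty$.

The formula for $\mathcal N$ follows by combining these equivalences with the theorem of [8] quoted above. ∎

*Remark.* The substitution $t=1+\log(\rho/r)$ also reduces (1) on the critical line to (4). So the equivalence of (a)–(d) holds equally on the interior cone $\{r\omega:0<r<\rho,\ \omega\in\Omega\}$. This closes the corresponding gap in the interior result of [8].

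## 6. Proof of Theorem 2

We keep $\beta=-p-1$, and note that $\beta(1-\theta)=2\theta$.

**Part (ii).** Suppose $\int d^{-2\theta}<\infty$, and take $f=d^{1-\theta}$. Then $|\nabla f|^2\le d^{-2\theta}=f^{-\beta}$. The compactly supported functions $(f-\varepsilon)_+$ converge to $f$ in $H^1$. So $f\in H_0^1$, and (c) holds.

Conversely, if (c) and Hardy's inequality hold, then
$$\int_\Omega d^{-2\theta}\le\Big(\int_\Omega f^2d^{-2}\Big)^\theta\Big(\int_\Omega f^{-\beta}\Big)^{1-\theta}<\infty .$$

**Part (iii), the case $|K|>0$.** Suppose (c) holds for some $p\le-3$. Then $\int_\Omega f^{-2}<\infty$, so $|\nabla f|/f\in L^1(\Omega)$. Extend $f$ by zero to a function in $H^1(S^n)$. The functions $\chi_\varepsilon=\min\{f/\varepsilon,1\}$ converge to $\mathbf 1_\Omega$ in $L^1(S^n)$, while
$$\int_{S^n}|\nabla\chi_\varepsilon|\le\int_{\{0<f<\varepsilon\}}\frac{|\nabla f|}f\to0 .$$
So $\mathbf 1_\Omega$ has zero distributional gradient on the connected manifold $S^n$, and it is constant a.e. This contradicts $|K|>0$.

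**Part (iii), the case $|K|=0$.** Frostman's lemma [9, Theorem 8.8] gives a probability measure $\nu$ on $K$ such that every ball of radius $r$ has $\nu$-measure $\lesssim r^{n-2\theta}$. If $n=2\theta$, take a point mass.

The heat kernel $G_s$ of $S^n$ is bounded for $s\ge1$. For $s\le1$ it satisfies $G_s(x,y)\lesssim s^{-n/2}e^{-c\operatorname{dist}(x,y)^2/s}$; see [3, Chapter 5]. Summing over dyadic annuli gives
$$\iint G_s\,d\nu\,d\nu\lesssim1+s^{-\theta}.$$
Let $\hat\nu_m$ be the coefficients of $\nu$ in a real orthonormal basis of spherical harmonics with eigenvalues $\alpha_m$. Since $\theta<1$, for $0<\varepsilon\le1$ we have
$$\sum_m\frac{\hat\nu_m^2}{1+\varepsilon\alpha_m}=\int_0^\infty e^{-s}\iint G_{\varepsilon s}\,d\nu\,d\nu\,ds\lesssim\varepsilon^{-\theta}.$$
For $g\in C_c^\infty(\Omega)$, Cauchy–Schwarz in this basis gives
$$1=\Big(\int(1-g)\,d\nu\Big)^2\lesssim\varepsilon^{-\theta}\big(\|1-g\|_{L^2(S^n)}^2+\varepsilon\|\nabla g\|_2^2\big).$$
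As $|K|=0$, density yields $\Phi(\varepsilon)\gtrsim\varepsilon^\theta$. By (13), $S_\Omega(\theta)=\infty$.

**Part (i).** For a Lipschitz domain or an arc, $\int d^{-2\theta}<\infty$ when $\theta<1/2$. So $(-3,-1)\subseteq\mathcal P(\Omega)$ by (ii).

In these cases $|K|>0$, and (iii) gives the reverse inclusion, unless $N=2$ and $K$ is a single point. In that case the second half of (iii) gives $S_\Omega(1/2)=\infty$. Hence $S_\Omega(\theta)=\infty$ for all $\theta\ge1/2$.

**Part (iv).** Finiteness of $S_\Omega(\theta)$ passes to smaller values of $\theta$. So $\mathcal P(\Omega)$ has one of the listed forms. If $n\ge2$ and $K$ is a point, (ii) gives $\mathcal P(\Omega)=(-\infty,-1)$.

For the other sets, fix $\theta_0\in[0,1)$ and put $\delta=n-2\theta_0>0$. Choose either $b=2/\delta$ or, if $\theta_0>0$, $b=0$. Set
$$\ell_j=2^{-nj/\delta}(j+1)^{-b}\qquad(j\ge0).$$
Then $\ell_{j+1}\asymp\ell_j$ and $\ell_{j+1}<\ell_j/2$. Construct a Cantor set $\Gamma\subset[0,1]$ by replacing each interval of length $\ell_j$ with its two end subintervals of length $\ell_{j+1}$.

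Let $K=\Gamma^n$. We regard it as a subset of $S^n$ by inverse stereographic projection, which is bi-Lipschitz on bounded sets. For each $j$, the set $K$ is covered by $2^{nj}$ disjoint cubes of side $\ell_j$, so $|K|=0$. Since $n\ge2$, each point of $\mathbb R^n\setminus K$ lies on a line that misses $K$. Hence $\Omega=S^n\setminus K$ is connected.

We have $|\{d\le\ell_j\}|\lesssim2^{nj}\ell_j^n$, and therefore
$$\int_\Omega d^{-2\theta}\lesssim1+\sum_j2^{nj}\ell_j^{\,n-2\theta}.$$
This is finite for $\theta<\theta_0$. If $b=2/\delta$, it is also finite for $\theta=\theta_0$, since the terms then equal $(j+1)^{-2}$. In these cases (ii) gives existence.

Next let $\nu$ be the probability measure on $K$ that gives mass $2^{-nj}$ to each cube of generation $j$. A ball of radius $r\in(\ell_{j+1},\ell_j]$ meets a bounded number of these cubes. Its measure is therefore $\lesssim2^{-nj}\lesssim r^{\delta'}$ for every $0<\delta'<\delta$, and also for $\delta'=\delta$ if $b=0$. By the mass distribution principle, $\mathcal H^{\delta'}(K)>0$ for these $\delta'$. So (iii) gives nonexistence for $\theta>\theta_0$, and also for $\theta=\theta_0$ if $b=0$.

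Thus the set of $\theta$ for which a supersolution exists is $(0,\theta_0)$ when $b=0$, and $(0,\theta_0]$ when $b=2/\delta$. The latter set is empty for $\theta_0=0$. Since $p\mapsto\theta(p)$ is a decreasing bijection from $(-\infty,-1)$ onto $(0,1)$, all the listed sets occur. ∎

**Example.** Let $N=3$, and let $\Omega$ be the stereographic image of the interior of the Koch snowflake. Hardy's inequality holds in every bounded simply connected planar domain [1]. Also $|\{\omega\in\Omega:d<r\}|\asymp r^{2-\delta}$ for small $r$, where $\delta=\log4/\log3$. By Theorem 2(ii), a supersolution exists exactly when $2\theta<2-\delta$. Thus
$$\mathcal P(\Omega)=(1-\log_29,\,-1).$$
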